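\documentclass[12pt]{amsart}

\usepackage{mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cco}{\overline{\mathrm{co}}\,}
\newcommand{\opnorm}[1]{%
  \mathopen{|\mkern-1.5mu|\mkern-1.5mu|}#1\mathclose{|\mkern-1.5mu|\mkern-1.5mu|}}

\begin{document}

\title[A short proof for non-universal families]{A short proof of Kurka's
theorem on non-universal families of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isometrically universal Banach space, analytic set, monotone basis,
strict convexity, renorming}
\subjclass[2020]{Primary 46B04, 54H05; Secondary 46B03, 46B15, 46B20}

\begin{abstract}
O.~Kurka proved that the members of an analytic family of isometrically
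non-universal separable Banach spaces embed isometrically into a single
non-universal space with a monotone basis, and that the same holds with strict
convexity in place of non-universality. We give a short self-contained proof
of both theorems by renorming one fixed space. It uses no selection theorem
and no earlier amalgamation result.
\end{abstract}
\maketitle

\section{Introduction and main results}

A Banach space is \emph{isometrically universal} for a class $\mathcal C$ if
each member of $\mathcal C$ admits a linear isometric embedding into it. When
$\mathcal C$ consists of all separable Banach spaces, we call the space simply
\emph{universal}.

It has been known since the work of J.~Bourgain \cite{bourgain} and B.~Bossard
\cite{bossard} that the descriptive complexity of a class can force every
separable space containing its members to be large. In the opposite direction,
S.~A.~Argyros and P.~Dodos \cite{argyrosdodos} built small isomorphically
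universal spaces for analytic classes of spaces with a basis, and P.~Dodos
\cite{dodos} removed the basis assumption for spaces containing no isomorphic
copy of $C([0,1])$. The isometric problem was solved by O.~Kurka, who obtained
the following two theorems.

\begin{theorem}[\cite{kurka}] \label{thm1}
Let $\mathcal C$ be an analytic set of separable Banach spaces with no
universal member. Then some Banach space with a monotone basis is
isometrically universal for $\mathcal C$ without being universal.
\end{theorem}

\begin{theorem}[\cite{kurka}] \label{thm2}
Let $\mathcal C$ be an analytic set of strictly convex separable Banach
spaces. Then some strictly convex Banach space with a monotone basis is
isometrically universal for $\mathcal C$.
\end{theorem}

Kurka's proof, the only one we know of, takes two papers. In \cite{kurka},
each $X\in\mathcal C$ is enlarged to a space with a monotone basis. Both the
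basis and the norm depend on $X$, and the dependence has to be Borel. This
stage uses the theorems of Arsenin--Kunugui, Kuratowski--Ryll-Nardzewski and
Banach--Dieudonn\'e. The enlarged spaces are then joined by the amalgamation
theorem \cite[Theorem~1.2]{kurkaamalg}, whose proof enlarges them again, using
finite-dimensional spaces with rational norms, and places the results on the
branches of a tree space.

We replace both stages with one construction. It yields the next statement,
from which Theorems \ref{thm1} and \ref{thm2} follow in a few lines.

\begin{theorem} \label{thm3}
Let $\mathcal C$ be a non-empty analytic set of separable Banach spaces. Then
there is a Banach space $E$ with a monotone basis such that

{\rm (a)} $E$ is isometrically universal for $\mathcal C$,

{\rm (b)} for every $a\in S_E$, some subspace of $E$ isometric to a member of
$\mathcal C$ contains all non-degenerate segments in $S_E$ with midpoint $a$.
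\end{theorem}

Two observations shorten the proof. First, every subspace of $C([0,1])$ is the
set on which a sequence of functionals tends to zero, and the functionals can
be taken from a fixed countable set of finitely supported ones. Thus one basis
of $C([0,1])\oplus_\infty c_0$ serves all spaces. Since the set of \emph{all}
suitable sequences is analytic, nothing has to be selected
(Lemma~\ref{lemma1}). Second, the parameter of a space can be recorded in the
supports of its vectors in an $\ell_2$-sum. A single closed convex hull then
does the amalgamation and keeps the basis monotone (Lemma~\ref{lemma2}).

The other ideas come from earlier work. Indexing spaces by $\N^\N$ is standard
in tree space constructions \cite{bossard,argyrosdodos,godkal,kurkaamalg}.
Repeating a vector along an $\ell_2$-sum, and taking the convex hull of
partial sums together with half of the unit ball, are taken from
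\cite[Section~4]{kurka}, where they are applied to one space at a time and
compared with a construction from \cite{gms}. Our last section follows the
plan of \cite[Section~5]{kurka}, with a series in place of the auxiliary norm
on $\mathbb R^3$ used there. No result of these papers is assumed.

\section{Preliminaries}

Banach spaces are real, subspaces are closed, and isometries are linear but
not necessarily surjective. We write $B_X$ and $S_X$ for the closed unit ball
and the unit sphere of $X$. A (Schauder) basis is \emph{monotone} if its
partial sum operators $P_m$ have norm at most one. A functional $f$ is
\emph{finitely supported} if it is a linear combination of the coordinate
functionals; in that case $f\circ P_m=f$ for all large $m$. We recall that
$C([0,1])$ and $C(2^\N)$ are universal and that the Faber--Schauder basis of
$C([0,1])$ is monotone.

Put $A=C([0,1])$, and let $\mathcal{SE}(A)$ be the set of its subspaces. The
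sets $\{X: X\cap U\neq\emptyset\}$, with $U\subset A$ open, generate the
\emph{Effros--Borel structure}, which makes $\mathcal{SE}(A)$ a standard Borel
space. Taking open balls for $U$ shows that $X\mapsto\dist(a,X)$ is Borel for
each $a\in A$. An \emph{analytic set of separable Banach spaces} is an
analytic subset of $\mathcal{SE}(A)$.

We use only the basic properties of analytic sets
\cite[Section~14]{kechris}. They include the Borel sets, they are stable under
finite intersections and under Borel images and preimages, and a non-empty
analytic subset of a Polish space is a continuous image of $\N^\N$. For
$\sigma\in\N^\N$, where $\N=\{1,2,\dots\}$, we write
$\sigma|n=(\sigma(1),\dots,\sigma(n))$.

The following elementary fact will be applied twice.

\begin{fact} \label{slice}
Let $V$ be a bounded subset of a Banach space, let $z\in\cco V$, and let $p$
be a continuous seminorm with $p\leq p(z)$ on $V$. Then, for every $\delta>0$,
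$$ z\in\cco\{w\in V: p(w)>p(z)-\delta\}. $$
\end{fact}

\begin{proof}
Take convex combinations $z_l$ of points of $V$ with $z_l\to z$. Let
$\lambda_l$ be the total weight in $z_l$ of the points $w$ with
$p(w)\leq p(z)-\delta$. Then $p(z_l)\leq p(z)-\delta\lambda_l$, and so
$\lambda_l\to0$. Discarding these points and normalizing the remaining weights
moves $z_l$ by at most $\lambda_l\operatorname{diam}V$.
\end{proof}

\section{First lemma}

Let $G=A\oplus_\infty c_0$. Alternating the Faber--Schauder basis with the
unit vector basis of $c_0$ gives a monotone basis of $G$.

\begin{lemma} \label{lemma1}
For every non-empty analytic set $\mathcal C\subset\mathcal{SE}(A)$, there are
subspaces $Y_\sigma\subset G$, $\sigma\in\N^\N$, such that

{\rm (i)} up to isometry, the spaces $Y_\sigma$ are exactly the members of
$\mathcal C$,

{\rm (ii)} if $y\in G\setminus Y_\sigma$, then some finitely supported
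$f\in G^*$ with $f(y)\neq0$ vanishes on $Y_\tau$ for all $\tau$ in a
neighborhood of $\sigma$.
\end{lemma}

Fix a dense sequence $a_1,a_2,\dots$ in $A$ and a countable norm dense subset
$D$ of the set of finitely supported functionals in $B_{A^*}$. Then $D$ is
$w^*$-dense in $B_{A^*}$, because every $f\in B_{A^*}$ is the $w^*$-limit of
the functionals $f\circ P_m\in B_{A^*}$. We give $D$ the \emph{discrete}
topology, so that $D^\N$ is a Polish space. Call $v\in D^\N$ a \emph{code} of
$X\in\mathcal{SE}(A)$ if
\begin{equation} \label{code}
\limsup_{j\to\infty}|v_j(a)|=\dist(a,X),\quad a\in A.
\end{equation}
In this case, $X=\{a\in A: v_j(a)\to0\}$.

\begin{claim} \label{claimcodes}
Every $X\in\mathcal{SE}(A)$ has a code, and the codes of the members of
$\mathcal C$ form an analytic subset of $D^\N$.
\end{claim}

\begin{proof}
The Hahn--Banach theorem gives $f_j\in B_{A^*}$ vanishing on $X$ with
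$f_j(a_j)=\dist(a_j,X)$. For $a\in A$, we have
$$ \dist(a,X)-2\|a-a_j\|\leq|f_j(a)|\leq\dist(a,X), $$
and hence $\limsup_j|f_j(a)|=\dist(a,X)$. Choose $v_j\in D$ with
$|v_j(a_i)-f_j(a_i)|<1/j$ for $i\leq j$. The bounded sequence $v_j-f_j$ tends
to zero pointwise on $A$, so $v$ is a code of $X$.

Both sides of \eqref{code} are $1$-Lipschitz in $a$, so it suffices to test
\eqref{code} at the points $a_i$. For fixed $a$, the left side is Borel in $v$
and the right side is Borel in $X$. Therefore
$R=\{(X,v): v\text{ is a code of }X\}$ is Borel, and the projection of
$R\cap(\mathcal C\times D^\N)$ to $D^\N$ is analytic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma1}]
Let $\sigma\mapsto v^\sigma$ map $\N^\N$ continuously onto the set of codes of
the members of $\mathcal C$, and let $X_\sigma\in\mathcal C$ be the space
coded by $v^\sigma$. Define
$$ Y_\sigma=\{(a,b)\in G: b_j=v^\sigma_j(a)\text{ for all }j\in\N\}. $$
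The sequence $(v^\sigma_j(a))_j$ belongs to $c_0$ exactly when
$a\in X_\sigma$, and its supremum norm is at most $\|a\|$. Thus
$(a,b)\mapsto a$ is an isometry of $Y_\sigma$ onto $X_\sigma$. As every member
of $\mathcal C$ has a code, (i) follows.

If $y\notin Y_\sigma$, then, for some $j$, the finitely supported functional
$f(a,b)=b_j-v^\sigma_j(a)$ is non-zero at $y$. Since $D$ is discrete,
$v^\tau_j=v^\sigma_j$ for all $\tau$ near $\sigma$. For these $\tau$, the
functional $f$ vanishes on $Y_\tau$, which proves (ii).
\end{proof}

\section{Second lemma}

Let $Z$ be the Banach space of all matrices $z=(z(n,k))_{n,k\in\N}$ with
entries in $G$ for which
$$ \|z\|=\Big(\sum_{n=1}^\infty2^{-n}\sum_{k=1}^\infty\|z(n,k)\|^2\Big)^{1/2}
<\infty. $$
Consider the matrices whose only non-zero entry is a basis vector of $G$. List
them in one sequence in such a way that, at each position $(n,k)$, the basis
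vectors of $G$ occur in their original order. This sequence has dense linear
span, and its partial sum operators $Q_m$ act on each entry as zero or as a
partial sum operator of $G$. So it is a monotone basis of $Z$. Note that $Q_m$
increases the norm of no entry and that $Q_mz$ has at most $m$ non-zero
entries.

For $\sigma\in\N^\N$, define an isometry $J_\sigma:G\to Z$ by
$$ (J_\sigma y)(n,k)=\begin{cases} y, & k=\sigma(n),\\ 0, & k\neq\sigma(n).
\end{cases} $$

\begin{lemma} \label{lemma2}
Let the spaces $Y_\sigma$ be as in Lemma~\ref{lemma1}, and put
$$ V=\{Q_mJ_\tau y: m\in\N,\ \tau\in\N^\N,\ y\in B_{Y_\tau}\},
\qquad K=\cco V. $$
Then $K$ is a symmetric subset of $B_Z$, invariant under every $Q_m$, and
$$ K\cap S_Z=\bigcup_{\sigma\in\N^\N}J_\sigma S_{Y_\sigma}. $$
\end{lemma}

The set $V$ is a symmetric subset of $B_Z$ invariant under every $Q_m$, and
these properties pass to $K$. The inclusion $\supset$ holds because
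$Q_mJ_\sigma y\to J_\sigma y$. To prove the other inclusion, we fix
$z\in K\cap S_Z$ for the rest of the section.

\begin{claim} \label{claimrows}
There is $\sigma\in\N^\N$ such that $\|z(n,\sigma(n))\|=1$ for every $n$ and
all other entries of $z$ are zero.
\end{claim}

\begin{proof}
For each $n$, the inequality $\sum_k\|w(n,k)\|\leq1$ defines a closed convex
set of matrices $w$ which contains $V$. Hence
$$ \sum_k\|z(n,k)\|^2\leq\Big(\sum_k\|z(n,k)\|\Big)^2\leq1. $$
Since $\|z\|=1$, both inequalities are equalities for every $n$. So each row
of $z$ has exactly one non-zero entry, and this entry has norm one.
\end{proof}

\begin{claim} \label{claimfunct}
Let $\sigma$ be given by Claim~\ref{claimrows}. If a finitely supported
$g\in Z^*$ vanishes on $J_\tau Y_\tau$ for all $\tau$ in a neighborhood of
$\sigma$, then $g(z)=0$.
\end{claim}

\begin{proof}
Take $n$ so large that $g\circ Q_m=g$ for $m\geq n$ and that $g$ vanishes on
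$J_\tau Y_\tau$ whenever $\tau|n=\sigma|n$. Consider the seminorm
$$ p(w)=\sum_{i=1}^n\|w(i,\sigma(i))\|. $$
On $V$, each summand is at most $1$, and so $p\leq n=p(z)$. Suppose that
$w=Q_mJ_\tau y$, where $y\in B_{Y_\tau}$, satisfies $p(w)>n-1$. Then all $n$
entries $w(i,\sigma(i))$, $i\leq n$, are non-zero. This forces
$\tau|n=\sigma|n$ and $m\geq n$, whence $g(w)=g(J_\tau y)=0$. By
Fact~\ref{slice}, $z$ lies in the closed convex hull of such points $w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma2}]
Put $y=z(1,\sigma(1))$, a unit vector of $G$. For $n\in\N$ and a coordinate
functional $f$ of $G$, the functional
$$ g(w)=f\big(w(n,\sigma(n))\big)-f\big(w(1,\sigma(1))\big) $$
is finitely supported and vanishes on $J_\tau G$ whenever $\tau|n=\sigma|n$.
By Claim~\ref{claimfunct}, $g(z)=0$. As $f$ and $n$ are arbitrary,
$z=J_\sigma y$.

Assume that $y\notin Y_\sigma$, and let $f$ now be given by
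Lemma~\ref{lemma1}(ii). Claim~\ref{claimfunct} applies to
$g(w)=f(w(1,\sigma(1)))$ and yields $f(y)=0$, a contradiction. Thus
$z\in J_\sigma S_{Y_\sigma}$.
\end{proof}

\section{Proof of main results}

Given a non-empty analytic set $\mathcal C$, take $Y_\sigma$ and $K$ from
Lemmas \ref{lemma1} and \ref{lemma2}. Let $|\cdot|$ be the norm on $Z$ whose
closed unit ball is $\cco(K\cup\frac12B_Z)$. Then $\|z\|\leq|z|\leq2\|z\|$,
and Fact~\ref{slice} with $p=\|\cdot\|$ and $\delta=\frac12$ shows that
\begin{equation} \label{contact}
\|z\|=|z|=1\quad\Leftrightarrow\quad z\in K\cap S_Z.
\end{equation}
With $Q_0=0$, put
$$ h(z)=\Big(\sum_{m=1}^\infty2^{-m-2}\|Q_mz-Q_{m-1}z\|^2\Big)^{1/2}. $$
We have $h(z)\leq\|z\|$. Being a weighted $\ell_2$-norm of the coordinates,
$h$ comes from an inner product. Finally, define
$$ N_k(z)=\max\Big\{\|z\|,\ \Big(1-\frac1k\Big)|z|+\frac1k\,h(z)\Big\},
\qquad \opnorm{z}=\sum_{k=1}^\infty2^{-k}N_k(z). $$
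These are norms, and
\begin{equation} \label{between}
\|z\|\leq\opnorm{z}\leq|z|\leq2\|z\|.
\end{equation}
We will show that the Banach space $E=(Z,\opnorm{\cdot})$ has the required
properties.

\begin{claim} \label{claimbasis}
The basis of $E$ is monotone, and each $J_\sigma$ embeds $Y_\sigma$
isometrically into $E$.
\end{claim}

\begin{proof}
The operator $Q_m$ does not increase $\|\cdot\|$ or $h$. Since
$Q_mK\subset K$, it does not increase $|\cdot|$ either. Hence
$\opnorm{Q_mz}\leq\opnorm{z}$. If $y\in S_{Y_\sigma}$, then
$J_\sigma y\in K\cap S_Z$, and $\opnorm{J_\sigma y}=1$ by \eqref{contact} and
\eqref{between}.
\end{proof}

\begin{claim} \label{claimsegment}
Every non-degenerate segment $[u,v]\subset S_E$ lies in $K\cap S_Z$.
\end{claim}

\begin{proof}
Let $w=\frac12(u+v)$. Distinct points of $S_E$ are not positive multiples of
each other, so $h(w)<\frac12(h(u)+h(v))$. Assume that $|w|>\|w\|$. Then, for
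large $k$,
$$ N_k(w)=\Big(1-\frac1k\Big)|w|+\frac1k\,h(w)
<\frac12\big(N_k(u)+N_k(v)\big). $$
As $N_k(w)\leq\frac12(N_k(u)+N_k(v))$ for every $k$, summation gives
$\opnorm{w}<1$, which is false. Therefore $\|w\|=|w|=\opnorm{w}=1$ by
\eqref{between}, and $w\in K\cap S_Z$ by \eqref{contact}. Applying this to
subsegments, we see that the closed set $K\cap S_Z$ contains all of $[u,v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The monotone basis and (a) are provided by Claim~\ref{claimbasis} and
Lemma~\ref{lemma1}(i). In (b), we may assume that $a$ is the midpoint of at
least one non-degenerate segment in $S_E$. By Claim~\ref{claimsegment} and
Lemma~\ref{lemma2}, $a\in J_\sigma S_{Y_\sigma}$ for some $\sigma$.

Let $[u,v]$ be any such segment. For the same reason, $u=J_\tau y$ and
$v=J_{\tau'}y'$ with unit vectors $y\in Y_\tau$ and $y'\in Y_{\tau'}$. The
$n$th row of $u+v=2a$ has just one non-zero entry, in the column $\sigma(n)$.
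Hence $\tau(n)=\tau'(n)=\sigma(n)$ for every $n$. So $[u,v]$ lies in
$J_\sigma Y_\sigma$, a subspace of $E$ isometric to a member of $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
If $\mathcal C$ is empty, then $\ell_2$ works. Otherwise, take $E$ from
Theorem~\ref{thm3}. If $S_E$ contains a non-degenerate segment, then by (b) so
does the unit sphere of a member of $\mathcal C$. This proves
Theorem~\ref{thm2}.

Suppose that $E$ is universal, and regard $C(2^\N)$ as a subspace of $E$.
Split $2^\N$ into two non-empty clopen sets $\Delta_0$ and $\Delta_1$, and let
$a=\mathbf 1_{\Delta_0}$. For each norm one function $d\in C(2^\N)$ vanishing
on $\Delta_0$, the segment $[a-d,a+d]$ lies in $S_E$. By (b), all these
functions $d$ belong to one subspace isometric to a member of $\mathcal C$.
They span a copy of $C(\Delta_1)$, which is isometric to $C(2^\N)$. Thus
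$\mathcal C$ has a universal member, and Theorem~\ref{thm1} is proved.
\end{proof}

The last argument also gives the extension of Theorem~\ref{thm1} noted in
\cite[Section~1]{kurka}. Suppose that a separable Banach space $H$ has a unit
vector $a$ such that $H$ embeds isometrically into the closed linear span of
$\{d\in H:\|a\pm d\|=1\}$. By (b), $E$ contains an isometric copy of $H$ only
if some member of $\mathcal C$ does.

\end{document}
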